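# A short proof that the quantum virtual Grothendieck ring is a quantum cluster algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Lee and Oh proved that the quantum virtual Grothendieck ring $\mathfrak K_q(\mathfrak g)$ and its subrings $\mathfrak K_{q,\xi}(\mathfrak g)$ are skew-symmetrizable quantum cluster algebras. We give a short proof, uniform in $\mathfrak g$, over $\mathbb Z[q^{\pm1/2}]$ and with the same initial seeds. It also produces their three bases and the quantum folded $T$-system. The proof starts from the definition of the ring and quotes only the basic properties of quantum mutation and the quantum Laurent phenomenon.

## 1. Introduction

### 1.1. The ring

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra with Cartan matrix $C=(c_{ij})_{i,j\in I}$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Normalize $(\alpha_i,\alpha_j)=d_ic_{ij}$ with $\min d_i=1$. Write $i\sim j$ if $c_{ij}<0$, and fix parities $\epsilon_i\in\mathbb Z/2$ that differ at adjacent vertices. All congruences are modulo $2$.

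Let $\mathcal M$ be the free abelian group of *monomials* $m=\prod X_{i,p}^{u_{i,p}(m)}$, where $i\in I$ and $p\equiv\epsilon_i$. A monomial is *$i$-dominant* if $u_{i,p}(m)\ge0$ for all $p$, and *dominant* if this holds for every $i$. The dominant monomials form the set $\mathcal M^+$.

Define symmetric integer matrices $\tilde b(u)$ by the expansion at $z=0$
$$\sum_u\tilde b(u)z^u=\operatorname{diag}(d_i)\,\bigl(C+(z+z^{-1}-2)\mathrm{Id}\bigr)^{-1}=z\operatorname{diag}(d_i)+O(z^2).$$
Define a skew-symmetric bilinear form $\mathcal N$ on $\mathcal M$ by
$$\mathcal N(X_{i,p},X_{j,s})=\tilde b_{ij}(p-s-1)-\tilde b_{ij}(s-p-1)-\tilde b_{ij}(p-s+1)+\tilde b_{ij}(s-p+1).$$

Put $R=\mathbb Z[q^{\pm1/2}]$. The quantum torus $\mathcal X$ has $R$-basis $\mathcal M$ and product $m*m'=q^{\mathcal N(m,m')/2}mm'$. Juxtaposition of monomials always means their product in $\mathcal M$. The ring $\mathcal X$ is an Ore domain, with skew field of fractions $\mathcal F$. Its *bar involution* is the anti-automorphism that fixes all monomials and inverts $q^{1/2}$. For $s\not\equiv\epsilon_i$ and $p\equiv\epsilon_i$, put
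$$A_{i,s}=X_{i,s-1}X_{i,s+1}\prod_{j\sim i}X_{j,s}^{c_{ji}},$$
$$W_{i,p}=X_{i,p}+X_{i,p}A_{i,p+1}^{-1}=X_{i,p}+X_{i,p+2}^{-1}\prod_{j\sim i}X_{j,p+1}^{-c_{ji}}.$$

Let $\mathfrak K^{(i)}$ be the $R$-subalgebra generated by all $W_{i,p}$ and all $X_{j,p}^{\pm1}$ with $j\ne i$. The *quantum virtual Grothendieck ring* of Kashiwara and Oh [KO] is
$$\mathfrak K=\mathfrak K_q(\mathfrak g)=\bigcap_{i\in I}\mathfrak K^{(i)}.$$
Our monomials are the bar-invariant monomials of [JLO], where $A_{i,s}$ is written $B_{i,s}$.

The definition of $\tilde b$ gives $\tilde b_{li}(u-1)+\tilde b_{li}(u+1)+\sum_{j\sim i}c_{ji}\tilde b_{lj}(u)=d_i\delta_{li}\delta_{u,0}$. Applying this to the four terms of $\mathcal N$, we get
$$\mathcal N(A_{i,s}^{-1},m)=2d_i\bigl(u_{i,s+1}(m)-u_{i,s-1}(m)\bigr).\tag{1}$$

Let $\Pi$ be the set of nonempty products of monomials $A_{i,s}^{-1}$, and write $m'\prec m$ if $m'\in m\Pi$. An element of $\mathcal X$ is *pointed at $m$* if it lies in $m+\sum_{m'\prec m}\mathbb Z[q^{\pm1}]m'$. By (1), a product of pointed elements is pointed, up to a power of $q^{1/2}$.

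A *height function* is a map $\xi:I\to\mathbb Z$ with $\xi_i\equiv\epsilon_i$ and $|\xi_i-\xi_j|=1$ for $i\sim j$. The variables $X_{i,p}$ with $p\le\xi_i$ generate a subgroup $\mathcal M_\xi$, which spans a subtorus $\mathcal X_\xi$. Put $\mathcal M_\xi^+=\mathcal M_\xi\cap\mathcal M^+$. Note that $A_{i,s}\in\mathcal M_\xi$ for $s<\xi_i$. "Large $\xi$" means that all $\xi_i$ are large.

### 1.2. The theorem

Make $V=I\times\mathbb Z_{\ge1}$ a graph by joining $(i,k)$ to $(i,k+1)$, and to $(j,k)$ for $j\sim i$. The *level* of $v=(i,k)$ is $k$. The pair $(v,t)$ is *admissible* if $t+k-1\equiv\epsilon_i$. It then defines the Kirillov–Reshetikhin (KR) monomial of length $k$ and centre $t$,
$$m_{v,t}=X_{i,t-k+1}X_{i,t-k+3}\cdots X_{i,t+k-1}.$$
Elements indexed by $(i,0)$ are understood to be $1$.

A *surface* is a map $h:V\to\mathbb Z$ such that each $(v,h(v))$ is admissible and $|h(v)-h(w)|=1$ for adjacent $v,w$. An example is $h_\xi(i,k)=\xi_i-k+1$. Put
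$$m_v^h=m_{v,h(v)},\qquad \Lambda^h=\bigl(\mathcal N(m_v^h,m_w^h)\bigr)_{v,w\in V},\qquad D=\operatorname{diag}(2d_i)_{(i,k)\in V}.$$
Lemma 5 constructs explicitly the unique integer matrix $B^h$ with finitely supported columns such that $(B^h)^T\Lambda^h=D$. It is skew-symmetrizable, since $DB^h=(B^h)^T\Lambda^hB^h$.

**Theorem.**

**(a) Bases.** For each $m\in\mathcal M^+$ there is a unique $F(m)\in\mathfrak K$ whose only dominant monomial is $m$, with coefficient $1$. It is bar-invariant and pointed at $m$. Let $E(m)$ be the product of the $F(X_{i,p})^{u_{i,p}(m)}$ in order of increasing $p$, normalized to be pointed. There are unique bar-invariant elements $L(m)$ with
$$E(m)\in L(m)+\sum_{m'\in\mathcal M^+,\ m'\prec m}q\mathbb Z[q]\,L(m').$$
Each of the families $F,E,L$ is an $R$-basis of $\mathfrak K$.

**(b) $T$-system.** The elements $T_{v,t}=F(m_{v,t})$, where $v=(i,k)$, satisfy
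$$T_{v,t-1}*T_{v,t+1}=q^{\kappa_v}\,T_{(i,k-1),t}*T_{(i,k+1),t}+q^{\kappa_v+d_i}\prod_{j\sim i}T_{(j,k),t}^{-c_{ji}}.\tag{2}$$
Here $\kappa_v=\frac12\bigl(\tilde b_{ii}(2k-1)+\tilde b_{ii}(2k+1)\bigr)-d_i$, and the factors on the right commute in $\mathcal X$.

**(c) Cluster structures.** For every surface $h$, the triple $\Sigma_h=\bigl((F(m_v^h))_{v\in V},\Lambda^h,B^h\bigr)$ is a quantum seed. The associated quantum cluster algebras satisfy
$$\mathcal A(\Sigma_h)=\mathfrak K\quad\text{for bounded }h,\qquad\quad \mathcal A(\Sigma_{h_\xi})=\mathfrak K_{q,\xi}(\mathfrak g):=\bigoplus_{m\in\mathcal M_\xi^+}R\,F(m).$$
Any two seeds obtained by finitely many mutations from the $\Sigma_h$ with $h$ bounded are mutation equivalent. That is, finitely many mutations make either one agree with the other on any given finite set of vertices.

These are the main results of [JLO, §§5, 6, 8, 9]. Their seed $\mathscr S_\xi$ is $\Sigma_{h_\xi}$. Their sink–source seed $\mathfrak S_s$ is $\Sigma_h$ for the surface with values in $\{s-1,s\}$. The exchange matrices are compared after Lemma 5.

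### 1.3. Earlier proofs and what is new

Hernandez and Leclerc [HL] found the cluster structure on the Grothendieck ring of a "half" category of quantum affine modules. Bittmann [Bit] quantized it in simply-laced type. For the whole category see [KKOP, FHOO].

The theorem for $\mathfrak K_q(\mathfrak g)$ is due to Jang, Lee and Oh [JLO]. They construct $F(m)$ in a completion by a deformed Frenkel–Mukhin algorithm [FM, H1]. They prove that it terminates by folding from simply-laced type, using results of Nakajima and Hernandez [N1, N2, H2]. They then prove the $T$-system, use screening operators to show that cluster variables lie in $\mathfrak K$, and reach the whole ring by following several sequences of valued-quiver mutations.

Qin [Q] realizes these cluster algebras as limits of finite-rank ones and proves that they equal their upper cluster algebras. For the identification with $\mathfrak K$ he builds on [JLO]. Bi [Bi] obtains cluster structures on subalgebras of bosonic extensions from Goodearl–Yakimov theory. Bosonic extensions are defined by generators and relations, and their identification with $\mathfrak K$ in [JLO2] again builds on [JLO].

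What is new here is the proof. We *define* the KR polynomials by the recursion (2) and show afterwards that they lie in $\mathfrak K$. Three observations make this work.

1. Up to monomial factors, the generators $W_{i,p}$ are the one-step mutations of a seed of monomials. The Laurent phenomenon therefore places all cluster variables in a truncated version of $\mathfrak K$.
2. A maximum principle, applied to the norm of the weight, shows that the truncated KR polynomials stabilize as $\xi\to\infty$.
3. The matrix $\Lambda^h$ determines $B^h$, so no quiver has to be mutated.

No Frenkel–Mukhin algorithm, screening operators, folding, quantum groups or quiver varieties are used. The only results quoted are those of §2.

Several ideas are borrowed. The monomial seed and its relation to the $T$-system come from [HL]. Surfaces are the stepped surfaces of Di Francesco and Kedem [DK], and are close to the chains of $i$-boxes of [KKOP]. Lemma 1 is a variant of the equality of upper and lower bounds for acyclic seeds [BFZ, BZ]. Lemmas 3 and 4 are standard arguments from [FM, H1]. The norm estimate imitates the classical bound on the weights of a highest weight module. Recovering an exchange matrix from commutation data is also a feature of [GY].

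## 2. Quantum seeds

A *quantum seed* $\Sigma=((x_v)_{v\in V},\Lambda,B)$ consists of the following data.

- Integer matrices $\Lambda$ and $B$, where $\Lambda$ is skew-symmetric, the columns $\mathbf b_v$ of $B$ are finitely supported, and $B^T\Lambda=D$.
- Elements $x_v=x^{\mathbf e_v}$ of a quantum torus $\mathcal T(\Sigma)\subset\mathcal F$ with $R$-basis $(x^{\mathbf a})_{\mathbf a\in\mathbb Z^{\oplus V}}$, where $x^{\mathbf a}*x^{\mathbf a'}=q^{\Lambda(\mathbf a,\mathbf a')/2}x^{\mathbf a+\mathbf a'}$.

Mutation at $v$ replaces $x_v$ by
$$x_v'=x^{\mathbf a}+x^{\mathbf a+\mathbf b_v},\qquad \mathbf a=-\mathbf e_v+\sum_w\max(0,-b_{wv})\,\mathbf e_w.\tag{3}$$
It replaces $B$ by its usual matrix mutation, and $\Lambda$ by its Gram matrix in the basis where $\mathbf a$ replaces $\mathbf e_v$. The $R$-algebra $\mathcal A(\Sigma)$ is generated by the *cluster variables*, that is, the variables of all seeds reached from $\Sigma$ by finitely many mutations.

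We use two theorems of Berenstein and Zelevinsky.

- Mutation is an involution on quantum seeds and preserves $D$ [BZ, §§3–4].
- **Laurent phenomenon.** $\mathcal A(\Sigma)\subset\mathcal T(\Sigma)$ for every quantum seed [BZ, Corollary 5.2].

These are stated in finite rank, which suffices because mutation is *local*. A sequence of mutations in a finite set $J$ takes place in the finite seed indexed by $J$ and the supports of the $\mathbf b_v$ for $v\in J$, with the indices outside $J$ frozen.

## 3. The truncated rings

Fix $\xi$ and $i$. Abbreviate $X_p=X_{i,p}$ and $u_p=u_{i,p}$. Put $G_p=W_{i,p}$ for $p<\xi_i$, and $G_{\xi_i}=X_{\xi_i}$.

For $p<\xi_i$, grade $\mathcal X_\xi$ by $\deg_p=u_{p+2}-u_p$, and let $\mathcal X_p^0$ be the part of degree $0$. The element $G_p$ is homogeneous of degree $-1$. By (1), it commutes with each monomial of $\mathcal X_p^0$ up to a power of $q$. Hence
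$$\mathcal T_{i,p}=\sum_{r\in\mathbb Z}G_p^r*\mathcal X_p^0$$
is a subalgebra of $\mathcal F$. An element $f\in\mathcal X_\xi$ lies in $\mathcal T_{i,p}$ if and only if it satisfies

> $(\mathrm D_p)$ For each $r>0$, the component of $f$ with $\deg_p=-r$ lies in $G_p^r*\mathcal X_\xi$.

Indeed, if $f=\sum_rG_p^r*g_r$ with $g_r\in\mathcal X_p^0$, multiplying by a high power of $G_p$ and comparing degrees shows that this component is $G_p^r*g_r$. Conversely, $(\mathrm D_p)$ puts the components of negative degree in $\mathcal T_{i,p}$, and a component $f_n$ of degree $n\ge0$ satisfies $G_p^n*f_n\in\mathcal X_p^0$.

Define the algebras
$$U_i^\xi=\mathcal X_\xi\cap\bigcap_{p<\xi_i}\mathcal T_{i,p},\qquad U^\xi=\bigcap_{i\in I}U_i^\xi.$$
The algebra $U_i^\xi$ contains $X_{j,p}^{\pm1}$ for $j\ne i$ and $p\le\xi_j$. It also contains every $G_a$, because $G_a$ has no monomial of negative $\deg_p$ unless $p=a$. In particular, **each element of $\mathfrak K$ lies in $U^\xi$ for all large $\xi$.**

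Write an $i$-dominant $m\in\mathcal M_\xi$ as $m_0\prod_pX_p^{u_p(m)}$, where $m_0$ involves no $X_{i,p}$, and put
$$E_i(m)=m_0*G_{\xi_i}^{u_{\xi_i}(m)}*G_{\xi_i-2}^{u_{\xi_i-2}(m)}*\cdots\ \in U_i^\xi.$$

**Lemma 1.** *The elements $E_i(m)$ span $U_i^\xi$ over $R$.*

*Proof.* For $p<\xi_i$, the two terms of $G_p$ have $X_p$-exponents $1$ and $0$. Since $\mathcal X$ is a domain, we obtain:

> $(\ast)$ In a nonzero multiple of $G_p^r$, the largest and smallest exponents of $X_p$ differ by at least $r$.

Say that $f$ *starts at* $a\le\xi_i$ if it involves no $X_p$ with $p<a$. For such $f$, the conditions $(\mathrm D_p)$ with $p<a-2$ are empty. By $(\ast)$, condition $(\mathrm D_{a-2})$ says exactly that $f$ is polynomial in $X_a$.

Let $0\ne f\in U_i^\xi$ start at $a$. We show, by descending induction on $a$, that $f$ is a combination of elements $E_i(m)$ with $m$ starting at $a$. Write
$$f=\sum_{l=0}^ng_l*X_a^l,\qquad g_n\ne0,$$
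where the $g_l$ do not involve $X_a$. If $a=\xi_i$, we are done.

Let $a<\xi_i$. We claim that $g_n\in U_i^\xi$. For $p>a$, condition $(\mathrm D_p)$ passes from $f$ to $g_n$, because neither $\deg_p$ nor $G_p$ involves $X_a$. Since $g_n$ starts at $a+2$, it remains to show that $g_n$ is polynomial in $X_{a+2}$. If it is not, then $f$ has a nonzero component with $\deg_a=-r$ for some $r>n$. This component is a multiple of $G_a^r$, yet its $X_a$-exponents lie in $[0,n]$. This contradicts $(\ast)$ and proves the claim.

By induction, $g_n*G_a^n$ is a combination of the required form. The difference $f-g_n*G_a^n$ lies in $U_i^\xi$, starts at $a$, and is zero or has smaller degree in $X_a$. Induction on $n$ finishes the proof. ∎

Put $\operatorname{wt}m=\sum u_{j,p}(m)\varpi_j$, so that $\operatorname{wt}A_{j,s}=\alpha_j$. Let $\operatorname{ht}m$ be the sum of the coordinates of $\operatorname{wt}m$ in the basis of simple roots.

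**Lemma 2.**

1. *A nonzero element of $U^\xi$, or of $\mathfrak K$, has a dominant monomial.*
2. *An element of $U^\xi$ that involves none of the variables $X_{i,\xi_i}$ lies in $\mathfrak K$.*
3. *Fix $m\in\mathcal M^+$. For all large $\xi$, every $f\in U^\xi$ whose only dominant monomial is $m$ lies in $\mathfrak K$.*

*Proof.* The element $E_i(n)$ contains $n$ with a unit coefficient. Its other monomials have the form
$$n'=n\prod_pA_{i,p+1}^{-r_p},\qquad 0\le r_p\le u_{i,p}(n),\qquad r:=\sum_pr_p\ge1.\tag{4}$$
Call $\phi:\mathcal M\to\mathbb R$ *$i$-monotone* if $\phi(n')\le\phi(n)$ whenever $n$ is $i$-dominant and (4) holds. Since $\operatorname{ht}n'=\operatorname{ht}n-r$, the pair $\Phi=(\phi,\operatorname{ht})$ then satisfies $\Phi(n')<\Phi(n)$ in lexicographic order.

Expand $0\ne f\in U^\xi$ as $\sum\gamma_nE_i(n)$ by Lemma 1. The terms with largest $\Phi$ cannot cancel, so we have a **maximum principle**:

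> The $\Phi$-maximal monomials of $f$ are exactly the $\Phi$-maximal elements of $\{n:\gamma_n\ne0\}$. In particular, they are $i$-dominant.

Thus, if $\phi$ is $i$-monotone for every $i$, its maximum over the monomials of $f$ is attained at a dominant monomial.

For part 1, take $\phi=0$.

For part 2, take $\phi=u_{i,\xi_i}$, which is $i$-monotone. Every $n$ with $\gamma_n\ne0$ then has $u_{i,\xi_i}(n)=0$, so $E_i(n)\in\mathfrak K^{(i)}$. Hence $f\in\mathfrak K^{(i)}$ for each $i$.

For part 3, let $\rho(n)$ be the least integer $\rho\ge0$ such that $n$ involves no $X_{j,p}$ with $p>\rho$. In (4) we have
$$|\operatorname{wt}n'|^2=|\operatorname{wt}n|^2-2d_ir\Bigl(\sum_pu_{i,p}(n)-r\Bigr)\le|\operatorname{wt}n|^2,\qquad \rho(n')\le\rho(n)+2.$$
So both $|\operatorname{wt}|$ and $\rho+2\operatorname{ht}$ are $i$-monotone for every $i$. Every monomial $n$ of $f$ therefore satisfies
$$|\operatorname{wt}n|\le|\operatorname{wt}m|,\qquad \rho(n)\le\rho(m)+2\operatorname{ht}m-2\operatorname{ht}n.$$
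The form on weights is positive definite, so the first inequality bounds $|\operatorname{ht}n|$. The second then bounds $\rho(n)$ in terms of $m$ alone. Once all $\xi_i$ exceed this bound, part 2 applies. ∎

**Lemma 3.** *Let $m\in\mathcal M_\xi^+$. If $n\in\Pi$ and $mn$ is dominant, then every factor $A_{i,s}^{-1}$ of $n$ has $s<\xi_i$, and so $mn\in\mathcal M_\xi^+$. There are only finitely many such $n$.*

*Proof.* Suppose that some factor has $s>\xi_i$, and among such factors choose one with $s$ maximal. For $j\sim i$ we have $s+1>\xi_j$, so $A_{j,s+1}^{-1}$ is not a factor. Hence $u_{i,s+1}(mn)<0$, a contradiction.

If $A_{i,s}^{-1}$ is a factor with $s$ minimal, then $u_{i,s-1}(n)<0$, so $X_{i,s-1}$ occurs in $m$. Thus the factors come from a finite set. Their number is $\operatorname{ht}m-\operatorname{ht}(mn)\le\operatorname{ht}m$, because dominant weights have nonnegative height. ∎

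**Lemma 4.** *Let $(S,\mathcal D)$ be $(U^\xi,\mathcal M_\xi^+)$ or $(\mathfrak K,\mathcal M^+)$. Suppose that $e(m)\in S$ is pointed at $m$ for each $m\in\mathcal D$. Then the $e(m)$ form an $R$-basis of $S$. The map $\pi:S\to R\mathcal D$ that discards non-dominant monomials is bijective, and*
$$\pi^{-1}(m)\in e(m)+\sum_{m'\in\mathcal D,\ m'\prec m}\mathbb Z[q^{\pm1}]\,e(m').$$

*Proof.* The map $\pi$ is injective by Lemma 2(1). The family $\pi(e(m))$ is unitriangular over $\mathbb Z[q^{\pm1}]$ with respect to the basis $\mathcal D$. Each element of $\mathcal D$ has finitely many predecessors by Lemma 3. So the transition matrix has a unitriangular inverse, and all the assertions follow. ∎

## 4. Seeds attached to surfaces

**Lemma 5.** *For each surface $h$ there is a unique integer matrix $B^h=(b_{wv})$ with finitely supported columns such that $(B^h)^T\Lambda^h=D$. A column of level $k$ is supported in levels $\le k+1$ and depends only on the values of $h$ there.*

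*Proof.* If $B$ and $B'$ are solutions, then $\Lambda^hB=\Lambda^hB'=-D$. Multiplying on the left by $B^T$ gives $DB=DB'$, which proves uniqueness.

Fix $i$. Passing from level $k-1$ to level $k$ adds one variable at an end of the KR monomial. Thus $m_{(i,k)}^h=X_{i,p_1}\cdots X_{i,p_k}$ for a sequence of distinct integers $p_1,p_2,\dots$. For $v=(i,k)$, put
$$y_v=\prod_{p_{k+1}<s<p_k}A_{i,s}^{-1}\quad\text{if }p_{k+1}<p_k,\qquad\quad y_v=\prod_{p_k<s<p_{k+1}}A_{i,s}\quad\text{otherwise}.$$
Formula (1) telescopes to $\mathcal N(y_v,m)=2d_i\bigl(u_{i,p_k}(m)-u_{i,p_{k+1}}(m)\bigr)$. Hence $\mathcal N(y_v,m_w^h)=2d_i\delta_{vw}$.

The $m_w^h$ of level $\le k+1$ form a basis of the group generated by the $X_{j,p}$ with $|p-h(j,k+1)|\le k$. This group contains $y_v$, since each $s$ in the product satisfies $|s-h(i,k+1)|<k$. Define $B^h$ by $y_v=\prod_w(m_w^h)^{b_{wv}}$. ∎

Call $v=(i,k)$ a *peak* of $h$ if $h(v)=t+1$ and $h=t$ at all neighbours of $v$. Then $p_k=t+k$ and $p_{k+1}=t-k$. Since $m_{v,t-1}m_{v,t+1}=m_{(i,k-1),t}\,m_{(i,k+1),t}$, we get
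$$y_v=\prod_{|s-t|<k}A_{i,s}^{-1}=m_{(i,k-1),t}^{-1}\,m_{(i,k+1),t}^{-1}\prod_{j\sim i}m_{(j,k),t}^{-c_{ji}}.\tag{5}$$
At a *valley*, where instead $h(v)=t-1$, the monomial $y_v$ is the inverse of (5).

**Comparison with [JLO].** If $h$ takes values in $\{s-1,s\}$, every vertex is a peak or a valley. Then (5) and its inverse give the columns of the sink–source matrix of $\mathfrak S_s$ in [JLO, §9.1]. For $h=h_\xi$, relabel $(i,k)$ as $(i,p)$ with $p=\xi_i-2k+2$. Then $m_v^h=z_{i,p}:=X_{i,p}X_{i,p+2}\cdots X_{i,\xi_i}$ and, with empty products equal to $1$,
$$y_v=A_{i,p-1}^{-1}=z_{i,p+2}\,z_{i,p-2}^{-1}\prod_{j\sim i}\bigl(z_{j,p-1}z_{j,p+1}^{-1}\bigr)^{-c_{ji}}.$$
This gives the columns of the exchange matrix of $\mathscr S_\xi$.

A *downward flip* lowers $h$ by $2$ at a peak, producing another surface. A *flip* is a downward flip or its inverse.

**Lemma 6.** *Let $((x_w),\Lambda^h,B^h)$ be a quantum seed, and let $h'$ be the downward flip of $h$ at $v=(i,k)$. The mutation at $v$ has matrices $(\Lambda^{h'},B^{h'})$, and*
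$$x_v'*x_v=q^{\kappa_v}x_{(i,k-1)}*x_{(i,k+1)}+q^{\kappa_v+d_i}\prod_{j\sim i}x_{(j,k)}^{-c_{ji}},$$
*where the factors on the right commute.*

*Proof.* Let $h(v)=t+1$. By (5), the vector $\mathbf a$ in (3) is the exponent vector of $m_{v,t-1}$ with respect to the $m_w^h$. So the new commutation matrix is $\Lambda^{h'}$. By the uniqueness in Lemma 5, the new exchange matrix is $B^{h'}$.

Since $\mathcal N(X_{j,p},X_{l,s})$ is an odd function of $p-s$, the form $\mathcal N$ vanishes on any two KR monomials with the same centre. Thus the variables at the neighbours of $v$ commute. Multiplying (3) by $x_v$ now gives the stated relation, with $\frac12\mathcal N(m_{v,t-1},m_{v,t+1})$ in place of $\kappa_v$.

To evaluate this exponent, put $\nu_r=\mathcal N(X_{i,p},X_{i,p+2r})=\tilde b_{ii}(2r+1)-\tilde b_{ii}(2r-1)$ for $r\ge1$. From $m_{v,t+1}=m_{v,t-1}X_{i,t+k}X_{i,t-k}^{-1}$ we obtain
$$\mathcal N(m_{v,t-1},m_{v,t+1})=\sum_{r=1}^k\nu_r+\sum_{r=1}^{k-1}\nu_r=2\kappa_v.\qquad∎$$

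**Lemma 7.** *Let $h,g$ be surfaces and let $J\subset V$ be finite. Suppose that $h$ is bounded, or that $h=h_\xi$ and $g\le h$ on $J$. Then finitely many flips turn $h$ into a surface equal to $g$ on $J$. In the second case, downward flips suffice.*

*Proof.* Surfaces are closed under $\max$, $\min$ and negation. Choose a height function $\eta$ so large that $|g|\le h_\eta$ on $J$. Put $h^-=\min(h,-h_\eta)$. Put $h^+=\max(h,h_\eta)$ in the first case and $h^+=h$ in the second. Since $h_\eta\to-\infty$ as the level grows, $h^\pm=h$ outside a finite set. Hence
$$h'=\min\bigl(h^+,\max(g,h^-)\bigr)$$
equals $g$ on $J$ and equals $h$ outside a finite set. In the second case, $h'\le h$.

Among the vertices where $h>h'$, if there are any, choose $v$ with $h(v)$ maximal. It is a peak of $h$, since a higher neighbour $w$ would satisfy $h(w)\ge h'(v)+3>h'(w)$. Flipping at $v$ and repeating, we reach $\min(h,h')$ in finitely many steps. In the same way $h'$ descends to $\min(h,h')$, and we reverse those flips. ∎

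## 5. Solving the $T$-system from monomials

Fix $\xi$. The monomials $m_v^{h_\xi}$ form a basis of $\mathcal M_\xi$. Hence
$$\Sigma_\xi^\circ=\bigl((m_v^{h_\xi})_{v\in V},\Lambda^{h_\xi},B^{h_\xi}\bigr)$$
is a quantum seed with torus $\mathcal X_\xi$.

**Proposition 8.**

1. *$\mathcal A(\Sigma_\xi^\circ)\subset U^\xi$.*
2. *There are cluster variables $T_{v,t}^\xi$ of $\Sigma_\xi^\circ$, indexed by the admissible pairs with $t\le h_\xi(v)$, that satisfy (2) whenever $t+1\le h_\xi(v)$. If downward flips take $h_\xi$ to $h$, the corresponding mutations take $\Sigma_\xi^\circ$ to $\bigl((T^\xi_{v,h(v)}),\Lambda^h,B^h\bigr)$.*
3. *$T_{v,t}^\xi$ is pointed at $m_{v,t}$ and has no other dominant monomial.*
4. *$\mathcal A(\Sigma_\xi^\circ)=U^\xi$. For any fixed order, the ordered monomials in the $T^\xi_{(i,1),p}$ form an $R$-basis of this algebra.*

*Proof.* *Part 1.* Let $v=(i,k)$ and $p=\xi_i-2k$, so that $m_v^{h_\xi}=X_{i,p+2}\cdots X_{i,\xi_i}$ and $y_v=A_{i,p+1}^{-1}$. The exponent of this seed variable in a monomial is $\deg_p$. So the other seed variables and their inverses generate $\mathcal X_p^0$.

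By (3), the mutated variable is $n+nA_{i,p+1}^{-1}$ for a monomial $n$ with $\deg_pn=-1$. Up to a power of $q^{1/2}$, it therefore equals $W_{i,p}*n_0$, where $n_0=nX_{i,p}^{-1}\in\mathcal X_p^0$. Thus the torus of the mutated seed is exactly $\mathcal T_{i,p}$. The Laurent phenomenon, applied to $\Sigma_\xi^\circ$ and to all its one-step mutations, gives the inclusion.

*Part 2.* We omit the superscript $\xi$. Put $T_{v,h_\xi(v)}=m_v^{h_\xi}$. If $t-1<h_\xi(v)$, then $t+1\le h_\xi(v)$, and $t\le h_\xi(w)$ for all neighbours $w$ of $v$. Since $h_\xi$ is bounded above, we can define $T_{v,t-1}\in\mathcal F$ by (2), using descending induction on $t$. Provisionally, set it to $0$ if $T_{v,t+1}=0$.

The assertion about flips follows from Lemma 6 by induction on their number, because the variables of a seed are nonzero. Now apply Lemma 7 with $J=\{v\}$ and with $g$ the surface with values in $\{t-1,t\}$. It shows that each $T_{v,t}$ occurs in one of these seeds. So each $T_{v,t}$ is a cluster variable, and the provisional case never arises.

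*Part 3.* Let $\mathcal P_{i,b}$ be the $\mathbb Z[q^{\pm1}]$-span of the elements of $\Pi$ that have a factor $A_{i,s}^{-1}$ with $s>b$. By (1), it is stable under multiplication by elements of $\Pi$ and under conjugation by monomials. We prove by descending induction on $t$ that
$$T_{v,t}\in m_{v,t}*(1+\mathcal P_{i,t+k-1})\qquad\text{for }v=(i,k).\tag{6}$$

This is clear for $t=h_\xi(v)$. For the step to $T_{v,t-1}$, put $\mathcal P=\mathcal P_{i,t+k-2}$ and $M=m_{v,t-1}*m_{v,t+1}$. By induction, $T_{v,t+1}=m_{v,t+1}*(1+e')$ with $e'\in\mathcal P$, and the first term on the right of (2) lies in $M*(1+\mathcal P)$. The second term lies in $M*\mathcal P$, because its factors are pointed and (5) contains the factor $A_{i,t+k-1}^{-1}$. Hence, for some $e\in\mathcal P$,
$$T_{v,t-1}*m_{v,t+1}*(1+e')=M*(1+e).$$
We already know that $T_{v,t-1}\in\mathcal X$, by parts 1 and 2. Invert $1+e'$ by the geometric series, which converges in the completion of $\mathcal X$ in the direction $\operatorname{ht}\to-\infty$. This gives $T_{v,t-1}\in m_{v,t-1}*(1+\mathcal P)$ and proves (6).

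So $T_{v,t}$ is pointed. Lemma 3, applied to a height function with value $t+k-1$ at $i$, shows that its other monomials are not dominant.

*Part 4.* The ordered monomials lie in $\mathcal A(\Sigma_\xi^\circ)\subset U^\xi$. After normalization, exactly one of them is pointed at each $m\in\mathcal M_\xi^+$. By Lemma 4 they form a basis of $U^\xi$. ∎

## 6. Proof of the theorem

**Stabilization.** Fix an admissible pair $(v,t)$. By Proposition 8, $T_{v,t}^\xi$ lies in $U^\xi$ and its only dominant monomial is $m_{v,t}$, with coefficient $1$. By Lemma 2(3), it lies in $\mathfrak K$ for all large $\xi$. By Lemma 2(1), an element of $\mathfrak K$ is determined by its dominant terms. Therefore $F(m_{v,t})$ exists, is pointed, and
$$F(m_{v,t})=T_{v,t}^\xi\qquad\text{for all large }\xi.\tag{7}$$

**The seeds, and part (b).** Fix a surface $h$ and a level $k$. For all large $\xi$, the inequality $h(v)\le h_\xi(v)$ and equation (7) with $t=h(v)$ hold at all vertices of level $\le k+1$. Lemmas 5 and 7 and Proposition 8(2) then give:

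> $(\dagger)$ For all large $\xi$, some seed reached from $\Sigma_\xi^\circ$ by finitely many mutations has the same variables and commutation matrix as $\Sigma_h$ in levels $\le k+1$, and the same exchange columns in levels $\le k$.

The commutation relations and the linear independence of Laurent monomials involve finitely many variables at a time. So $(\dagger)$ shows that $\Sigma_h$ is a quantum seed.

Taking $h$ with values in $\{t-1,t\}$ shows that all $F(m_{v,t})$ with the same centre $t$ commute. In particular, $E(m)$ is well defined. Equation (2) follows from (7) and Proposition 8(2). This proves (b).

**Part (a).** Apply Lemma 4 to $\mathfrak K$ with $e(m)=E(m)$. It shows that the $E(m)$ form a basis, and that the $F(m)=\pi^{-1}(m)$ form a basis of pointed elements, unitriangular over $\mathbb Z[q^{\pm1}]$ with respect to $E$. The bar involution fixes the generators of each $\mathfrak K^{(i)}$, so it preserves $\mathfrak K$. By uniqueness it fixes $F(m)$.

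The basis $L$ comes from the usual Kazhdan–Lusztig recursion, which is finite by Lemma 3. Suppose $L(m')$ has been constructed for all dominant $m'\prec m$, and write
$$E(m)-F(m)=\sum_{m'\prec m}a_{m'}L(m'),\qquad a_{m'}\in\mathbb Z[q^{\pm1}].$$
The element $L(m)=E(m)-\sum P_{m'}L(m')$ is bar-invariant exactly when each $a_{m'}-P_{m'}$ is. This determines a unique $P_{m'}\in q\mathbb Z[q]$. By unitriangularity, $L$ is a basis.

**Part (c), the whole ring.** Let $h$ be bounded, and let $x$ be a cluster variable of $\Sigma_h$, obtained by mutations in levels $\le k$. By $(\dagger)$ and locality, this same element $x\in\mathcal F$ is a cluster variable of $\Sigma_\xi^\circ$ for all large $\xi$. Thus $x\in U^\xi$ for all large $\xi$. Since $x$ is a fixed Laurent polynomial, Lemma 2(2) gives $x\in\mathfrak K$. Hence $\mathcal A(\Sigma_h)\subset\mathfrak K$.

Conversely, by (b) and Lemma 6, the seeds of two surfaces related by a flip are related by a mutation. By Lemma 7, every $F(X_{i,p})$ is then a cluster variable of $\Sigma_h$. These elements generate $\mathfrak K$ by (a). Hence $\mathcal A(\Sigma_h)=\mathfrak K$.

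For mutation equivalence, let $h,g$ be bounded, let $\mu,\mu'$ be finite mutation sequences, and let $J\subset V$ be finite. Choose $k$ so that $J$ and $\mu'$ involve only levels $\le k$. Starting from $\mu\Sigma_h$, undo $\mu$, flip $h$ until it equals $g$ in levels $\le k+1$, and apply $\mu'$. By locality, the result agrees with $\mu'\Sigma_g$ on $J$.

**Part (c), the subrings.** The seeds $\Sigma_\xi^\circ$ and $\Sigma_{h_\xi}$ have the same matrices. Matching their variables therefore gives an isomorphism $\mathcal A(\Sigma_\xi^\circ)\to\mathcal A(\Sigma_{h_\xi})$ compatible with mutations. Following downward flips shows that it sends $T_{v,t}^\xi$ to $F(m_{v,t})$.

By Proposition 8(4), $\mathcal A(\Sigma_{h_\xi})$ is thus the span of the $E(m)$ with $m\in\mathcal M_\xi^+$. By Lemma 3 and unitriangularity, this is the span of the $F(m)$ with $m\in\mathcal M_\xi^+$, which is $\mathfrak K_{q,\xi}(\mathfrak g)$. ∎

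## References

- [BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005).
- [BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005); arXiv:math/0404446.
- [Bi] Y. Bi, *Quantum cluster structures on bosonic extensions*, arXiv:2610.40058.
- [Bit] L. Bittmann, *A quantum cluster algebra approach to representations of simply laced quantum affine algebras*, Math. Z. 298 (2021).
- [DK] P. Di Francesco, R. Kedem, *T-systems with boundaries from network solutions*, arXiv:1208.4333.
- [FM] E. Frenkel, E. Mukhin, *Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras*, Comm. Math. Phys. 216 (2001).
- [FHOO] R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, *Isomorphisms among quantum Grothendieck rings and cluster algebras*, arXiv:2304.02562.
- [GY] K. Goodearl, M. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, Mem. Amer. Math. Soc. 247 (2017).
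- [H1] D. Hernandez, *Algebraic approach to $q,t$-characters*, Adv. Math. 187 (2004).
- [H2] D. Hernandez, *The Kirillov–Reshetikhin conjecture and solutions of $T$-systems*, J. Reine Angew. Math. 596 (2006).
- [HL] D. Hernandez, B. Leclerc, *A cluster algebra approach to $q$-characters of Kirillov–Reshetikhin modules*, J. Eur. Math. Soc. 18 (2016).
- [JLO] I.-S. Jang, K.-H. Lee, S.-j. Oh, *Quantization of virtual Grothendieck rings and their structure including quantum cluster algebras*, Comm. Math. Phys. 405 (2024); arXiv:2304.07246.
- [JLO2] I.-S. Jang, K.-H. Lee, S.-j. Oh, *Braid group action on quantum virtual Grothendieck ring through constructing presentations*, arXiv:2305.19471.
- [KKOP] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras II*, Invent. Math. 236 (2024).
- [KO] M. Kashiwara, S.-j. Oh, *The $(q,t)$-Cartan matrix specialized at $q=1$ and its applications*, Math. Z. 303 (2023).
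- [N1] H. Nakajima, *$t$-analogs of $q$-characters of Kirillov–Reshetikhin modules of quantum affine algebras*, Represent. Theory 7 (2003).
- [N2] H. Nakajima, *Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras*, Ann. of Math. 160 (2004).
- [Q] F. Qin, *Based cluster algebras of infinite rank*, arXiv:2409.02881.
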